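# A short proof of the classification of smooth embeddings of 4-manifolds in 7-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a closed connected smooth 4-manifold with $H_1(N;\mathbb Z)=0$. Crowley and Skopenkov classified the embeddings $N\to\mathbb R^7$ up to isotopy, using Kreck's modified surgery. We give a short proof of their theorem which needs no surgery obstruction theory. Surgery along one suitably framed 3-sphere, whose Hopf invariant in the complement of the unknot is $k$, produces $\binom k2$ times a generator of Haefliger's group $\mathbb Z_{12}$ of knots $S^4\to S^7$. An embedding of $N$ absorbs this knot if the sphere is null-homotopic in the complement of $N$. This determines the orbits of the action of knots. Surgery along 3-spheres also gives the Boéchat–Haefliger description of the set of orbits.

## 1. Introduction and main results

The purpose of this paper is *a short proof of the classification of embeddings into $\mathbb R^7$ of closed 4-manifolds with trivial first homology* [CS11, Theorem 1.1]. Manifolds, embeddings and isotopies are smooth. Coefficients are integral unless shown. Throughout,

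- *$N$ is a closed connected oriented 4-manifold with $H_1(N)=0$.*

We identify the free abelian group $H^2(N)$ with $H_2(N)$, and $H^4(N)$ with $\mathbb Z$. The *divisibility* $d(u)$ of $u\in H^2(N)$ is the largest integer dividing $u$, with $d(0)=0$. Let $E^7(N)$ be the set of isotopy classes of embeddings $N\to\mathbb R^7$. By general position we may use $S^7$ instead of $\mathbb R^7$. The sign $\sim$ means 'isotopic'.

The invariant $\varkappa$ is defined below, and $\eta_u$ is defined in §2.

**Classification Theorem 1.1** ([BH70], [CS11]).

(a) *The image of the Boéchat–Haefliger invariant $\varkappa:E^7(N)\to H^2(N)$ is*
$$\{u\in H^2(N)\ :\ u\equiv w_2(N) \bmod 2,\quad u^2=\sigma(N)\}.$$

(b) *Let $u$ be in this image and put $m=\gcd(d(u),24)$. The Kreck invariant $\eta_u:\varkappa^{-1}(u)\to\mathbb Z_m$ is injective, and its image is $2\mathbb Z_m$.*

**Corollary 1.2.** *The set $\varkappa^{-1}(u)$ in (b) has $\gcd(d(u)/2,12)$ elements if $d(u)$ is even, and $\gcd(d(u),3)$ elements if $d(u)$ is odd.*

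A *knot* is an embedding $S^4\to S^7$, and $o$ is the unknot. Knots form a group under connected sum, and this group acts on $E^7(N)$ by connected sum.

**Addendum 1.3.** *If $\varkappa(f)=u$ and $g$ is a knot, then $\varkappa(f\#g)=u$ and $\eta_u(f\#g)\equiv\eta_u(f)+\eta_0(g) \bmod m$. Moreover, $f\#g\sim f$ if and only if $\eta_0(g)\equiv0 \bmod m$.*

*Definition of the Boéchat–Haefliger invariant.* For an embedding $f:N\to S^7$ let $C_f$ be the complement of an open tubular neighborhood of $f(N)$. Its boundary is the sphere bundle $\pi:\partial C_f\to N$ of the oriented normal bundle $\nu_f$. By general position and Alexander duality,
$$\pi_1(C_f)=0,\qquad H_2(C_f)\cong\mathbb Z,\qquad H_4(C_f)\cong H^2(N),\qquad \widetilde H_i(C_f)=0\ \text{ for } i\ne2,4. \tag{1}$$
Let $z_f\in H^2(C_f)$ take the value 1 on a *meridian*, that is, on a fibre of $\pi$. This class is Poincaré dual to the homology Seifert surface of [CS11]. Define
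$$\varkappa(f):=\pi_!\big(z_f^2|_{\partial C_f}\big),$$
where $\pi_!$ is integration along the fibre. The map $x\mapsto\pi_!(x|_{\partial C_f})$ is the Alexander duality isomorphism $H^4(C_f)\to H^2(N)$. So $z_f^2$ and $\varkappa(f)$ have the same divisibility.

**Earlier work.**

Haefliger [Ha66] settled the case $N=S^4$. Boéchat and Haefliger [BH70] proved part (a). Together with smoothing theory, their results also show that the fibres of $\varkappa$ are the orbits of the group of knots. The remaining difficulty was to find the stabilizers. Skopenkov [Sk10] did this for primitive $u$, and Crowley and Skopenkov [CS11] for all $u$.

The proof in [CS11] rests on a diffeomorphism criterion for 7-manifolds with boundary, derived from Kreck's obstruction theory [Kr99]. It requires a Lagrangian for the obstruction, closed 8-manifolds with prescribed characteristic numbers, a second invariant $\eta'$, and calculations of Kreck and Stolz [KS91]. The generalizations in [CS21, CS21'] develop the same method.

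None of these steps occurs here. The stabilizers are found by isotoping a single 3-sphere (the Twist Lemma 2.3). We take Haefliger's count of twelve knots as known, whereas the method of [CS11] also reproves it. On the other hand we prove part (a), which [CS11] quotes, and we use no result of [BH70], [Sk10] or [CS11].

Several ideas come from these papers. The invariant $\eta_u$, its formal properties and the spin bordism between complements are from [CS11]. The group $\pi_3(C_f)$ was computed in [Sk10, Complement Lemma 2.2]. The Twist Lemma has two precursors in [CS11]: a generator of the knot group is built in §3 there by surgery on a two-component link, and in Lemma 4.6 there an obstruction is changed algebraically by $d^2+d$ using $\mathbb HP^2\#(-\mathbb HP^2)$. Our move is a quaternionic analogue of the blow-up in Kirby calculus [FR79]. For part (a) compare also [Fa94].

## 2. Overview of the proof

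We list the classical results used, define the Kreck invariant, and deduce the theorem from five lemmas. The lemmas are proved in §3 and §4.

**Preparatory results.**

For a spin manifold let $p$ be the spin characteristic class of the tangent bundle with $2p=p_1$. Besides the Whitney trick [Mi65] and the killing of homotopy groups below the middle dimension [Mi61], we use the following facts.

**(F1)** The group $E^7(S^4)$ has 12 elements [Ha66].

**(F2)** Homotopic embeddings of $S^3$ in a simply connected 7-manifold without boundary are isotopic [Ha61]. Hence they are related by a compactly supported ambient isotopy.

**(F3)** $\Omega_7^{Spin}(\mathbb CP^\infty)=0$, and so $\Omega_7^{Spin}=0$. The group $\Omega_6^{Spin}(\mathbb CP^\infty)\cong\mathbb Z^2$ is detected by the numbers $z^3$ and $zp_1$, where $z$ generates $H^2(\mathbb CP^\infty)$. See [St68, Chapter XI]: these groups are $\Omega_5^{Spin^c}$ and $\Omega_4^{Spin^c}$.

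**(F4)** Oriented 3-plane bundles over $N$ are determined by $w_2$ and $p_1$. For $u\in H^2(N)$ and an integer $q\equiv u^2 \bmod 4$, there is one with $w_2\equiv u$ and $p_1=q$ [DW59].

**(F5)** If $Y$ is a closed spin 8-manifold and $z\in H^2(Y)$, then $\langle z^2(z^2-p),[Y]\rangle/24=\langle(e^z-1)\widehat A(Y),[Y]\rangle$ is an integer [AH59].

**(F6)** Let $W$ be a simply connected cobordism, relative to the boundary, between compact simply connected 7-manifolds $M_0$ and $M_1$. If $H_*(W,M_0)$ is free and concentrated in degree 4, then $W$ is $M_0\times I$ with only 4-handles attached [Sm62], cf. [Mi65].

Let $\pi:P\to N$ be the sphere bundle of an oriented 3-plane bundle $\xi$. For every coefficient group $G$ we have $H^1(N;G)=H^3(N;G)=0$. So the Gysin sequence gives
$$H^1(P;G)=H^3(P;G)=0,\qquad 0\to H^2(N;G)\xrightarrow{\pi^*}H^2(P;G)\to G\to0\ \text{ exact}, \tag{2}$$
where the map to $G$ is evaluation on a fibre. In particular $H^2(P)$ is torsion free. Let $e\in H^2(P)$ be the Euler class of the tangent bundle along the fibres.

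**Boundary Lemma 2.1.** *The equation $2z=e+\pi^*u$ defines a bijection between the classes $z\in H^2(P)$ with value 1 on a fibre and the integral lifts $u$ of $w_2(\xi)$. For corresponding classes,*
$$\pi_!(z^2)=u\qquad\text{and}\qquad 4\langle z^3,[P]\rangle=p_1(\xi)+3u^2.$$

Apply this to $\xi=\nu_f$ and $z=z_f|_{\partial C_f}$, so that $u=\varkappa(f)$. We have $w_2(\nu_f)=w_2(N)$ and $p_1(\nu_f)=-p_1(N)=-3\sigma(N)$. Also $\langle z^3,[\partial C_f]\rangle=0$, because $z$ extends over $C_f$. Hence *$\varkappa(f)$ satisfies both conditions in Theorem 1.1(a).*

By (F4), for any two embeddings $f_0,f_1$ there is an orientation-preserving isomorphism $\varphi:\nu_{f_0}\to\nu_{f_1}$ over the identity of $N$. We also write $\varphi$ for the induced map $\partial C_{f_0}\to\partial C_{f_1}$. It preserves $e$. So by Lemma 2.1, *if $\varkappa(f_0)=\varkappa(f_1)$, then $\varphi$ identifies the restrictions of $z_{f_0}$ and $z_{f_1}$ to the boundaries.*

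**The definition of the Kreck invariant.**

Let $m$ divide 24. Let $W$ be a compact spin 8-manifold and $z\in H^2(W)$. Call $(W,z)$ *admissible* (mod $m$) if $z^2$ and $p$ vanish in $H^4(\partial W;\mathbb Z_m)$. In this case choose a lift $a\in H^4(W,\partial W;\mathbb Z_m)$ of $z^2 \bmod m$ and put
$$\eta(W,z):=\langle a\cup(z^2-p),[W]\rangle\in\mathbb Z_m.$$
Two lifts differ by a coboundary from $\partial W$, where $z^2-p$ vanishes mod $m$. So the choice of $a$ does not matter.

Now let $\varkappa(f_0)=\varkappa(f_1)=u$ and $m=\gcd(d(u),24)$. Choose $\varphi$ as above and form the simply connected manifold
$$M_\varphi:=C_{f_0}\cup_\varphi(-C_{f_1}).$$
By (2) and Mayer–Vietoris, a class of degree 2 or 4 on $M_\varphi$, with any coefficients, is determined by its restrictions to the two halves. Both halves lie in $S^7$, so $M_\varphi$ is spin and $p(M_\varphi)=0$. The classes $z_{f_0}$ and $z_{f_1}$ glue to a unique class $z$, and $z^2\equiv0 \bmod m$.

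By (F3), $(M_\varphi,z)$ bounds a connected spin pair $(W,z)$, which is then admissible. We call it a *null-bordism for $(f_0,f_1,\varphi)$*. It can also be regarded as a cobordism, relative to the boundary, between the two complements. Put
$$\eta(f_0,f_1):=\eta(W,z).$$
Fix a base embedding $f_*\in\varkappa^{-1}(u)$, taking $f_*=o$ if $N=S^4$. The *Kreck invariant* is $\eta_u(f):=\eta(f,f_*)$. This is the definition of [CS11, §2], written in cohomology.

**Additivity Lemma 2.2.** *The residue $\eta(f_0,f_1)$ depends only on the isotopy classes of $f_0$ and $f_1$. Further:*

(a) *$\eta(f_0,f_1)+\eta(f_1,f_2)=\eta(f_0,f_2)$ if the three embeddings have the same $\varkappa$;*

(b) *$\varkappa(f\#g)=\varkappa(f)$ and $\eta(f\#g,f)\equiv\eta_0(g) \bmod m$ for each knot $g$.*

**The three geometric lemmas.**

**Twist Lemma 2.3.** *For each integer $k$ there is a knot $g$ with $\eta_0(g)=k(k-1)\in\mathbb Z_{24}$. If $f:N\to S^7$ is an embedding and $k$ is a multiple of $d(\varkappa(f))$, then $g$ can be chosen so that $f\#g\sim f$.*

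**Orbit Lemma 2.4.** *If $\varkappa(f)=\varkappa(f')$, then $f'\sim f\#g$ for some knot $g$.*

**Existence Lemma 2.5.** *If $u\equiv w_2(N) \bmod 2$ and $u^2=\sigma(N)$, then $u=\varkappa(f)$ for some embedding $f$.*

*Proof of Theorem 1.1 and Addendum 1.3.* Part (a) follows from the discussion after Lemma 2.1 and from Lemma 2.5. The two equalities in the Addendum follow from Lemma 2.2.

In particular $\eta_0:E^7(S^4)\to\mathbb Z_{24}$ is a homomorphism. By the Twist Lemma with $k=2$, its image contains the twelve even residues. So by (F1), $\eta_0$ is an isomorphism onto $2\mathbb Z_{24}$. Identify these two groups.

Let $\varkappa(f)=u$ and $d=d(u)$. Let $I\subset2\mathbb Z_{24}$ be the stabilizer of $f$. By Lemma 2.2, $I$ lies in the kernel of the reduction $2\mathbb Z_{24}\to\mathbb Z_m$. This kernel is $2\mathbb Z_{24}\cap d\,\mathbb Z_{24}$. It is generated by $d$ if $d$ is even, and by $2d$ if $d$ is odd.

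By the Twist Lemma with $k=\pm d$, the group $I$ contains $d(d-1)$ and $d(d+1)$. The greatest common divisor of these integers is $d$ if $d$ is even, and $2d$ if $d$ is odd. Hence $I$ equals the kernel, which completes the proof of the Addendum.

Now take $f=f_*$. By the Orbit Lemma, $g\mapsto f_*\#g$ induces a bijection $2\mathbb Z_{24}/I\to\varkappa^{-1}(u)$. Under this bijection $\eta_u$ is reduction mod $m$. So $\eta_u$ is injective with image $2\mathbb Z_m$. ∎

## 3. Details on the two invariants

**Proof of the Boundary Lemma 2.1.**

The bundle $\pi^*\xi$ is the sum of a trivial line bundle and the tangent bundle along the fibres. So $e\equiv\pi^*w_2(\xi) \bmod 2$ and $e^2=\pi^*p_1(\xi)$. The value of $e$ on a fibre is 2. The bijection now follows from (2).

We have $\pi_!1=\pi_!e^2=0$, $\pi_!e=2$ and $\pi_!e^3=2p_1(\xi)$. Apply $\pi_!$ to the square and to the cube of $2z=e+\pi^*u$. This gives $4\pi_!z^2=4u$ and $8\pi_!z^3=2p_1(\xi)+6u^2$. ∎

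**Proof of the Additivity Lemma 2.2.**

**Gluing Lemma 3.1.** *Let $W$ be obtained by gluing $W_1$ and $W_2$ along a compact 7-dimensional submanifold $K$ of their boundaries. Suppose that $(W,z)$ and both pairs $(W_i,z)$ are admissible. If $H^3(K;\mathbb Z_m)=0$ or $W$ is closed, then $\eta(W,z)=\eta(W_1,z)+\eta(W_2,z)$.*

*Proof.* Use coefficients $\mathbb Z_m$. Take lifts $a_i\in H^4(W_i,\partial W_i)$ of $z^2$. Let $a\in H^4(W,\partial W)$ be the sum of their extensions by zero. Then
$$\langle a\cup(z^2-p),[W]\rangle=\eta(W_1,z)+\eta(W_2,z).$$
The image of $a$ in $H^4(W)$ agrees with $z^2$ on each $W_i$. So it equals $z^2+\delta y$, where $y\in H^3(K)$ and $\delta$ is the Mayer–Vietoris coboundary. If $H^3(K)=0$, then $a$ is a lift of $z^2$. If $W$ is closed, use $\delta y\cup(z^2-p)=\delta\big(y\cup(z^2-p)|_K\big)=0$. ∎

In each application below, $K$ is simply connected and the two classes $z$ agree on $K$. So the spin structures and the classes $z$ glue.

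*Step 1: the choice of null-bordism.* Glue two null-bordisms for $(f_0,f_1,\varphi)$, one with reversed orientation, along $M_\varphi$. By Lemma 3.1 and (F5) they give the same residue. Denote it by $\eta(f_0,f_1,\varphi)$.

*Step 2: composition.* Glue null-bordisms for $(f_0,f_1,\varphi)$ and $(f_1,f_2,\varphi')$ along $C_{f_1}$. By (1) we have $H^3(C_{f_1};\mathbb Z_m)=0$, so
$$\eta(f_0,f_2,\varphi'\varphi)=\eta(f_0,f_1,\varphi)+\eta(f_1,f_2,\varphi'). \tag{3}$$

*Step 3: connected sum.* We have $C_{f\#g}=C_f\cup_{D^4\times S^2}C_g$, and $z_{f\#g}$ restricts to $z_f$. By the equation $2z=e+\pi^*u$, the classes $\varkappa(f\#g)$ and $\varkappa(f)$ agree on $N-D^4$. So they are equal.

Take any isomorphism $\psi:\nu_g\to\nu_o$, and choose trivializations over $D^4$ in which $\psi$ is the identity. Together with the identity of $\nu_f$, it defines an isomorphism $\mathrm{id}\#\psi:\nu_{f\#g}\to\nu_{f\#o}=\nu_f$.

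Glue a null-bordism for $(g,o,\psi)$ to $C_f\times I$ along $D^4\times S^2\times I$. The result is a null-bordism for $(f\#g,f,\mathrm{id}\#\psi)$. Since $z_f^2\equiv0 \bmod m$ on all of $C_f$, we have $\eta(C_f\times I,z_f)=0$. So by Lemma 3.1
$$\eta(f\#g,f,\mathrm{id}\#\psi)\equiv\eta(g,o,\psi) \bmod m. \tag{4}$$

*Step 4: the choice of $\varphi$.* By (3) it suffices to show that $\eta(f,f,\alpha)=0$ for each automorphism $\alpha$ of $\nu_f$. Homotopic automorphisms give diffeomorphic pairs $(M_\alpha,z)$. The groups $H^i(N;\pi_i(SO_3))$ vanish for $i\le3$, because $H_1(N)=0$ and $\pi_2(SO_3)=0$. So we may assume that $\alpha$ is the identity outside a disc. Then $\alpha=\mathrm{id}\#\psi$ for an automorphism $\psi$ of $\nu_o$.

By (4) it remains to show that $\eta(o,o,\psi)=0$. Since $C_o=D^5\times S^2$, the manifold $M_\psi$ is a linear $S^2$-bundle over $S^5$, and $z$ generates $H^2(M_\psi)$. There are two such bundles, as $\pi_4(SO_3)\cong\mathbb Z_2$. We show that each bounds a spin pair $(W,z)$ with $z^2=p$. Then $\eta(W,z)=0$ for either orientation and either sign of $z$.

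For the trivial bundle take $W=D^6\times S^2$.

For the other bundle let $W$ be the disc bundle of $\gamma^\perp$, where $\gamma\subset\mathbb CP^2\times\mathbb C^3$ is the tautological line bundle. Then
$$\partial W=\{(\ell,y)\in\mathbb CP^2\times S^5\ :\ \ell\perp y\}.$$
The projection to $y$ is the $\mathbb CP^1$-bundle associated to $SU_2\to SU_3\to S^5$. It is non-trivial: since $\pi_4(SU_3)=0$, the clutching class generates $\pi_4(SU_2)\cong\pi_4(SO_3)$. The class $z=c_1(\gamma^*)$ generates $H^2(W)\cong H^2(\partial W)$. Stably, $TW$ is the pull-back of $3\gamma^*-\gamma$. So $c_1(W)=4z$ and $p_1(W)=3z^2-z^2$. Thus $W$ is spin and $p=z^2$.

*Step 5: isotopy.* If $f\sim f'$, an ambient isotopy gives a diffeomorphism $C_f\to C_{f'}$ which is a bundle isomorphism on the boundary. Then $C_f\times I$ is a null-bordism, so $\eta(f,f')=0$. Together with (3), (4) and Step 4, this proves Lemma 2.2. ∎

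## 4. Proofs of the Twist, Orbit and Existence Lemmas

**Surgery in the complement.**

A *link* is a finite family of disjoint framed 3-spheres in the interior of a 7-manifold $M$. Denote by $M_L$ the result of surgery along a link $L$.

An orientation-preserving diffeomorphism of $S^7$ does not change the isotopy class of an embedding $f$. Indeed, $f(N)$ lies in a 7-disc, and orientation-preserving embeddings of a disc are isotopic. So if $L\subset S^7-f(N)$ and $S^7_L\cong S^7$, then the composition
$$f_L:N\xrightarrow{f}S^7_L\cong S^7,$$
with an orientation-preserving diffeomorphism, is well defined up to isotopy. Its class does not change when $L$ is isotoped in $S^7-f(N)$.

Choose a small ball $B\subset S^7$ meeting $f(N)$ in a standard 4-disc. Place the unknot $o$ so that it meets $B$ in the same disc. Put
$$U:=S^7-f(N),\qquad V:=\operatorname{Int}B-f(N).$$
Then $V$ deformation retracts to a meridian. If $L\subset V$, the surgery alters only the ball pair $(B,D^4)$. Therefore
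$$f_L\sim f\#o_L\qquad\text{if } L\subset V \text{ and } S^7_L\cong S^7. \tag{5}$$

**Proof of the Twist Lemma 2.3.**

Orient $\mathbb HP^2$ so that its signature is 1. The class $p_1(\mathbb HP^2)$ is twice a generator. So there is a generator $x\in H_4(\mathbb HP^2)$ with
$$x\cdot x=1\qquad\text{and}\qquad\langle p,x\rangle=1.$$
The manifold $\mathbb HP^2$ has a decomposition with one handle in each of the indices 0, 4 and 8. Orient the core of the 4-handle so that it represents $x$. Call a framed 3-sphere in $S^7=\partial D^8$ a *blow-up sphere* if it is ambient isotopic to the attaching sphere of this handle. Surgery along a blow-up sphere returns $S^7$, and its trace is $\mathbb HP^2$ with two open balls removed.

*The knot.* Choose an embedding $s:S^3\to V$ representing the element of $\pi_3(V)\cong\pi_3(S^2)$ with Hopf invariant $k$. By (F2), applied in $S^7$, it is the core of a blow-up sphere $L$. For any such $L$ put $g:=o_L$.

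*Its invariant.* Let $W$ be $C_o\times I$ with a 4-handle attached along $L\times 1$. Then $W\simeq S^2\cup_k e^4$, so $z_o$ extends to a class $z\in H^2(W)$. The manifold $W$ is a codimension zero submanifold of $\mathbb HP^2$, and $(W,z)$ is a null-bordism for $(g,o,\mathrm{id})$.

The group $H_4(W)$ is generated by the class of the handle, which maps to $x$ and which we also call $x$. By the definition of the Hopf invariant, $\langle z^2,x\rangle=k$. Since $x\cdot x=1$, the Poincaré dual of $kx$ is a lift of $z^2$ to $H^4(W,\partial W)$. Hence
$$\eta_0(g)=\langle z^2-p,\,kx\rangle=k(k-1).$$

*The isotopy.* Let $d=d(\varkappa(f))$. By (1), the map $C_f\to\mathbb CP^\infty$ classifying $z_f$ is 3-connected and $H_3(C_f)=0$. So by the relative Hurewicz theorem
$$\pi_3(C_f)\cong\pi_4(\mathbb CP^\infty,C_f)\cong H_4(\mathbb CP^\infty,C_f)\cong\operatorname{coker}\big(z_f^2:H_4(C_f)\to\mathbb Z\big)=\mathbb Z/d\mathbb Z.$$
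If $k$ is a multiple of $d$, it follows that $s$ is null-homotopic in $U\simeq C_f$.

Take a blow-up sphere $L'$ inside a small ball in $U$. The complement of this ball is a disc which contains $f(N)$ and is untouched by the surgery. So $f_{L'}\sim f$. By (F2), now applied in $U$, an ambient isotopy of $U$ with compact support carries the core of $L'$ to $s$. Choose $L$ to be the image of $L'$, with a thin enough tube. By (5),
$$f\#g\sim f_L\sim f_{L'}\sim f.\qquad∎$$

**Proof of the Orbit Lemma 2.4.**

**Handle Lemma 4.1.** *Let $W$ be a connected spin cobordism, relative to the boundary, between compact simply connected 7-manifolds $M_0$ and $M_1$. Let $Z$ be $\mathbb CP^\infty$ or a point. Suppose that a map $W\to Z$ induces isomorphisms $\pi_2(M_i)\to\pi_2(Z)$ for $i=0,1$. Then for some link $L\subset M_0$, the given identification $\partial M_0\to\partial M_1$ extends to a diffeomorphism $(M_0)_L\to M_1$.*

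*Proof.* In a spin 8-manifold, maps of spheres of dimension at most 3 are homotopic to embeddings with trivial normal bundle. By surgeries in the interior of $W$, kill successively $\pi_1(W)$, the kernel of $\pi_2(W)\to\pi_2(Z)$, and $\pi_3(W)$. This can be done keeping the spin structure and the map to $Z$.

Now both pairs $(W,M_i)$ are 3-connected. By the duality $H_j(W,M_0)\cong H^{8-j}(W,M_1)$, the group $H_*(W,M_0)$ is free and concentrated in degree 4. Apply (F6), and let $L$ consist of the attaching spheres. ∎

Apply Lemma 4.1, with $Z=\mathbb CP^\infty$, to a null-bordism for $(f,f',\varphi)$. We obtain a link $L\subset C_f$ and a diffeomorphism $(C_f)_L\to C_{f'}$ extending $\varphi$. The bundle isomorphism $\varphi$ also extends over the tubular neighborhoods. Hence $S^7_L\cong S^7$ and $f_L\sim f'$.

By (5) it remains to isotope $L$ into $V$ within $U$. We move the cores one at a time. Suppose that the union $J$ of some of the cores already lies in $V$. By general position, $U-J$ and $V-J$ are simply connected. By excision and (1),
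$$H_i(U-J,V-J)\cong H_i(U,V)=0\qquad\text{for } i\le3.$$
So the pair $(U-J,V-J)$ is 3-connected. Thus the next core is homotopic in $U-J$ to a map into $V-J$. By general position we may take this map to be an embedding. By (F2), a compactly supported ambient isotopy of $U-J$ carries the core to this embedding.

When all the cores lie in $V$, shrink their tubes into $V$. ∎

**Proof of the Existence Lemma 2.5.**

We first embed $N$ in some 2-connected manifold, and then turn that manifold into $S^7$.

Since $-3u^2\equiv u^2 \bmod 4$, by (F4) there is an oriented 3-plane bundle $\xi$ over $N$ with $w_2(\xi)\equiv u$ and $p_1(\xi)=-3u^2$. Let $D$ be its disc bundle and $P=\partial D$. By the hypotheses on $u$, both $w_2$ and $p_1$ of $TN\oplus\xi$ vanish. So $P$ is spin and $p_1(P)=0$. Let $z\in H^2(P)$ correspond to $u$ as in Lemma 2.1. Then $z^3=0$.

By (F3), $(P,z)$ bounds a connected spin pair $(C,z)$. After surgeries on circles and 2-spheres in its interior, we may assume that $C$ is simply connected and that $z:H_2(C)\to\mathbb Z$ is injective. This map is onto, because $z$ has value 1 on a fibre of $P$. Put
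$$X:=D\cup_P(-C),$$
oriented compatibly with $D$. The map $\pi_1(P)\to\pi_1(D)$ is an isomorphism, so $X$ is simply connected. The map $(\pi_*,z):H_2(P)\to H_2(N)\oplus\mathbb Z$ is onto and $H_1(P)=0$. So $H_2(X)=0$ by Mayer–Vietoris.

Thus $X$ is 2-connected, and in particular spin. By (F3) it is spin cobordant to $S^7$. By Lemma 4.1, with $Z$ a point, there is a link $L\subset X$ with $X_L\cong S^7$.

Each core $S$ of $L$ has intersection number zero with the zero section $N\subset D$. Indeed, make $S$ transverse to $N$ and remove small discs around the intersection points. What remains is a 3-chain in $X-N\simeq C$ bounded by the signed sum of the corresponding meridians. Evaluating $z$ shows that the signs sum to zero.

The manifolds $S$ and $N$ are connected, and the complement in $X$ of the other cores is simply connected. So the Whitney trick moves $S$ off $N$ without meeting the other cores. Hence we may assume that $L\subset\operatorname{Int}C$.

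We obtain an embedding $f:N\to X_L\cong S^7$ with $\nu_f=\xi$ and $C_f=C_L$. The trace of the surgery on $C$ is obtained by adding 4-cells, so $z$ extends over it. The restriction of this extension to $C_L$ has value 1 on a meridian, and is therefore $z_f$. Thus $z_f|_P=z$, and $\varkappa(f)=\pi_!(z^2)=u$. ∎

## 5. Remarks

Since $\eta_0$ is injective, the isotopy class of the knot constructed in the Twist Lemma depends only on $k$. Call it $g_k$. Then $g_2$ generates $E^7(S^4)$, and
$$g_k=\binom k2\,g_2 .$$

The proof explains the two arguments of $\gcd(d(u),24)$. The number 24 comes from the knots. The number $d(u)$ comes from $\pi_3(C_f)\cong\mathbb Z/d(u)\mathbb Z$: a blow-up sphere of Hopf invariant $\pm d(u)$ may be essential near the meridian, but it can be shrunk in the complement of $f(N)$.
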